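\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\wt}{\widetilde}

\title{A stability version of the linear Vosper Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an extension of prime degree of a perfect field, and let $S,T$ be
subspaces of $L$ with $\dim ST=\dim S+\dim T-1+\gamma$. We prove that if
$\dim S$, $\dim T$ and $\codim ST$ are at least $4\gamma+2$, then $S$ and $T$
have codimension at most $\gamma-g$ in the reductions of two Riemann--Roch
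spaces of a curve of genus $g\le\gamma$. Any one of the three numbers may be
as small as $\gamma+2$, which is optimal, provided the other two are at least
$9\gamma+2$. For $\gamma=0$ and a finite base field this is the linear Vosper
Theorem of Bachoc, Serra and Z\'emor.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems on sets with a small sumset have counterparts in field
extensions. Sets become subspaces, cardinality becomes dimension, and the
sumset is replaced by the linear span $ST$ of all products of an element of
$S$ with an element of $T$. The linear Kneser Theorem of Hou, Leung and Xiang
\cite{HLX} contains the following Cauchy--Davenport inequality.

\begin{theorem}[Hou, Leung and Xiang]\label{thm:CD}
Let $L/F$ be a finite separable extension with no intermediate field. Non-zero
subspaces $S,T$ of $L$ satisfy $\dim ST\ge\min\{\dim L,\ \dim S+\dim T-1\}$.
\end{theorem}

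For finite fields, the case of equality was described in \cite{BSZ}.

\begin{theorem}[Bachoc, Serra and Z\'emor]\label{thm:BSZ}
Let $L/F$ be an extension of finite fields of prime degree. If
$\dim ST=\dim S+\dim T-1$ and each of $\dim S$, $\dim T$, $\codim ST$ is at
least $2$, then $S$ and $T$ have bases in geometric progression with the same
ratio.
\end{theorem}

Our subject is the structure of $S$ and $T$ when $\dim ST$ exceeds the minimum
by an arbitrary amount $\gamma$. The expected answer comes from transcendental
extensions, where Bachoc, Couvreur and Z\'emor \cite{BCZ} identified
Riemann--Roch spaces as the right substitute for progressions. Couvreur and
Z\'emor \cite{CZ} proved their conjecture: over a perfect field which is
algebraically closed in the extension, a space with
$\dim S^2=2\dim S-1+\gamma$ and $\dim S\ge\gamma+3$ has, up to a factor,
codimension at most $\gamma-g$ in a Riemann--Roch space of genus $g\le\gamma$.
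Tan{\i}sal{\i} and Wessel \cite{TW} went on to study the space $S^2$ itself.
These proofs use the places of the function field generated by $S$. A finite
extension has no such places, and the curve has to be constructed.

For a divisor $D$ on a curve, let $\LL(D)$ be its Riemann--Roch space. Our
main result is:

\begin{theorem}\label{thm:main}
Let $L$ be an extension of prime degree $p$ of a perfect field $F$. Let $S,T$
be non-zero subspaces of $L$ with $ST\ne L$ and
\[
\dim ST=\dim S+\dim T-1+\gamma .
\]
Let $n_1\le n_2\le n_3$ be the numbers $\dim S$, $\dim T$, $p-\dim ST$ in
increasing order. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n_1\ge4\gamma+2$;
\item[(ii)] $n_1\ge\gamma+2$ and $n_1+n_2\ge10\gamma+4$;
\item[(iii)] $n_1\ge\frac52\gamma+3$ and $p\ge33\gamma$.
\end{enumerate}
Then there exist a smooth, projective, geometrically irreducible curve over
$F$ of genus $g\le\gamma$, a place $\pp$ with residue field $L$, and divisors
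$D,E$ prime to $\pp$, with
\[
\deg D\le\dim S-1+\gamma,\qquad \deg E\le\dim T-1+\gamma,
\]
such that $S\subset\pi(\LL(D))$ and $T\subset\pi(\LL(E))$, where $\pi$ is
reduction modulo $\pp$. Both inclusions have codimension at most $\gamma-g$,
and $\pi$ is injective on $\LL(D+E)$.
\end{theorem}

When $\gamma=0$, condition (i) is the dimension hypothesis of
Theorem~\ref{thm:BSZ}. The curve then has genus $0$ and a place of odd degree,
so it is the projective line, and its Riemann--Roch spaces have bases in
geometric progression with a common ratio. Thus Theorem~\ref{thm:main}
contains Theorem~\ref{thm:BSZ}.

The bound $n_1\ge\gamma+2$ in (ii) is best possible for every $\gamma\ge1$
(see Section~\ref{sec:comments}). If $S$ is the small space it reads
$\dim ST\le\dim T+2\dim S-3$, as in the $3k-4$ Theorem for two distinct sets
of integers. If the codimension is the small number it reads
$\dim ST\le p-\gamma-2$. These are the two bounds in the $3k-4$ conjecture
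modulo a prime, for which we refer to Grynkiewicz \cite{Gr}. For a single
space, the three conditions give:

\begin{corollary}
Let $\dim S=n$ and $\dim S^2=2n-1+\gamma<p$. The conclusion of
Theorem~\ref{thm:main} holds for $T=S$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\dim S^2\le\min\{\frac94n-\frac32,\ p-4\gamma-2\}$;
\item[(ii)] $n\ge9\gamma+2$ and $\dim S^2\le p-\gamma-2$;
\item[(iii)] $\dim S^2\le2.4\,n-3$ and $n\le p/14$.
\end{enumerate}
\end{corollary}

The last case is a linear form of Freiman's $2.4$ Theorem. We expect the
single condition $n_1\ge\gamma+4$ to suffice in Theorem~\ref{thm:main}, but we
have not proved this when $n_1$ and $n_2$ are both close to $\gamma$.

\subsection*{Methodology and overview of the proof}
A point of the curve we are looking for gives a linear form on $ST$ which has
rank one as a bilinear form on $S\times T$. We search for such forms.

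The spaces $S$, $T$ and $U=(ST)^\perp$ play symmetric roles. To each non-zero
$x\in U$ we attach the four-linear form $\Tr(yz\xi\eta/x)$ on
$U\times U\times S\times T$. Since $\gamma$ is small, two of the matrices
obtained by grouping its variables in pairs have small rank. After an
extension of scalars of degree prime to $p$, we cut this form into pieces to
which Hopf's inequality for non-singular bilinear maps applies. One piece
provides either a form of rank one, or a large space of forms vanishing on a
large pair of subspaces. In the second case we pass to a new triple, which is
handled by induction. The residue theorem then carries the curve back to the
original triple.

Section~\ref{sec:trios} introduces the triples and their transforms, and
Section~\ref{sec:forms} contains the multilinear algebra.
Section~\ref{sec:curves} shows that the curve, if it exists, is unique and has
the required properties. Section~\ref{sec:undo} explains how to undo a
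transform. The induction is carried out in Section~\ref{sec:proof}, and
Section~\ref{sec:comments} discusses optimality. We use freely the
Riemann--Roch, Clifford and residue theorems \cite{St}.

\section{Trios and their transforms}\label{sec:trios}

Let $k$ be an algebraic closure of $F$, and let $K$ be the fixed field of a
Sylow pro-$p$ subgroup of $\operatorname{Gal}(k/F)$. The field $K$ is infinite
and perfect, the degrees of its finite extensions are powers of $p$, and
$L\otimes_FK$ is a field. Unless stated otherwise we work over $K$, and we
write $L$ for $L\otimes_FK$.

A bilinear map is \emph{non-singular} if it vanishes on no pair of non-zero
vectors. The reason for passing to $K$ is the following form of a classical
result of Hopf and Behrend \cite{Ho,Be}.

\begin{lemma}\label{lem:hopf}
Let $A\times B\to G$ be a non-singular bilinear map, with $a=\dim A\ge1$ and
$b=\dim B\ge1$. Suppose that the base field is $k$, or that it is $K$ and
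$a+b-2<p$. Then $\dim G\ge a+b-1$.
\end{lemma}

\begin{proof}
Otherwise the zeros of the map in $\PP^{a-1}\times\PP^{b-1}$ are those of a
section of $\mathcal O(1,1)^{\oplus(a+b-2)}$. They support a zero-cycle of
degree $\binom{a+b-2}{a-1}$, the localized top Chern class \cite[\S14.1]{Fu}.
Over $k$ this is already a contradiction. Over $K$ the degree is prime to $p$,
so some closed point of the cycle has degree prime to $p$ and is therefore
rational.
\end{proof}

Whenever we apply this over $K$, the sum $a+b$ is at most the sum of the
dimensions of two members of a trio, as defined next, so the condition on $p$
holds.

The dimensions of spaces named $U,S,T,V,W,H$ are written $u,s,t,v,w,h$.
Orthogonals refer to the trace form of $L$. Borrowing a term from additive
theory \cite{BDM}, we call a triple $(V,W,H)$ of non-zero subspaces a
\emph{trio} if $\Tr(VWH)=0$. Its \emph{defect} is
\[
\gamma=p+1-v-w-h .
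\]
We have $\dim VW\le p-h=v+w-1+\gamma$, and likewise for the other pairs. By
Theorem~\ref{thm:CD}, $\gamma\ge0$. A trio is \emph{saturated} if each member
is the orthogonal of the product of the other two.

Let $G$ be a space of bilinear forms on $W\times H$. Its \emph{cost} $c(G)$ is
the least value of $\codim W'+\codim H'$ over all subspaces $W'\subset W$,
$H'\subset H$ such that $G$ vanishes on $W'\times H'$. (This is the
non-commutative rank of $G$, see \cite{FR}.) If $c(G)=1$, every non-zero form
in $G$ has rank one.

In a saturated trio $(V,W,H)$ we identify $L/V$ with the dual of $WH$, and
hence with a space of bilinear forms on $W\times H$. Suppose that a subspace
$G=V'/V$ of dimension $P$ vanishes on $W'\times H'$, where $W',H'$ are
non-zero and $\codim W'+\codim H'=c$. Then $(V',W',H')$ is a trio. We call it
a \emph{transform enlarging $V$}, of \emph{cost} $c$ and \emph{gain}
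$\delta=P-c$. Its defect is $\gamma'=\gamma-\delta$, so
\begin{equation}\label{eq:gain}
\delta\le\gamma .
\end{equation}
In particular, every $G\subset L/V$ with $c(G)<\min\{w,h\}$ yields a transform
of cost $c(G)$.

\section{Four-linear forms}\label{sec:forms}

Let $\Phi$ be a four-linear form on $A\times B\times C\times D$, with
$a=\dim A\ge1$ and $b=\dim B\ge1$. Denote by $Q$ its rank as a bilinear form
on $(A\otimes C)\times(B\otimes D)$, and by $R$ its rank as a bilinear form on
$(A\otimes D)\times(B\otimes C)$.

We also view $\Phi$ as a bilinear map $(y,z)\mapsto\Phi(y,z)$ from $A\times B$
to the bilinear forms on $C\times D$, and write $G(\Phi)$ for the span of its
values. We call $\Phi$ \emph{non-singular} if this map is non-singular, and
\emph{concise} if its left and right kernels are zero.

\begin{lemma}\label{lem:split}
If $\Phi$ is concise, there are non-singular forms $\Phi_i$ on spaces
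$A_i\times B_i\times C\times D$, with $G(\Phi_i)\subset G(\Phi)$, whose
parameters satisfy
\[
\sum a_i=a,\qquad\sum b_i=b,\qquad\sum Q_i\le Q,\qquad\sum R_i\le R .
\]
\end{lemma}

\begin{proof}
Suppose that $\Phi(y_0,z_0)=0$ with $y_0,z_0\ne0$. Put
\[
A'=\{y:\Phi(y,z_0)=0\},\qquad B'=\{z:\Phi(A',z)=0\}.
\]
These are non-zero proper subspaces, and each is the annihilator of the other.
Hence $\Phi$ induces concise forms with first two spaces $A'\times B/B'$ and
$A/A'\times B'$. The matrices defining $Q$ and $R$ are block triangular, with
the matrices of the two new forms as diagonal blocks. We conclude by induction
on $a$.
\end{proof}

The next inequality was suggested by the weak monotonicity of quantum entropy.
Its proof is modelled on Harder--Narasimhan filtrations and is valid over any
field.

\begin{lemma}\label{lem:cost}
For every $\Phi$ we have $c(G(\Phi))\le\sqrt{QR}$.
\end{lemma}

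\begin{proof}
For $C'\subset C$, let $q(C')$ be the dimension of the span of the forms
$\Phi(y,\cdot,\xi,\cdot)$ with $y\in A$, $\xi\in C'$. For $D'\subset D$,
define $q'(D')$ in the same way from the forms $\Phi(y,\cdot,\cdot,\eta)$,
$\eta\in D'$. Thus $q(C)=Q$ and $q'(D)=R$. For $\mu,\nu>0$, let $C_\mu$
minimise $\codim C'+\mu q(C')$, and let $D_\nu$ minimise
$\codim D'+\nu q'(D')$.

We claim that $G(\Phi)$ vanishes on $C_\mu\times D_\nu$ if $\mu\nu>1$. Fix
$z\in B$ and consider the trilinear form $\Phi(\cdot,z,\cdot,\cdot)$ on
$A\times C_\mu\times D_\nu$. Let its kernel $C_0$ in $C_\mu$ have codimension
$i$, and its kernel in $D_\nu$ codimension $j$. Restriction to
$\{z\}\times D_\nu$ maps the space defining $q(C_\mu)$ onto a space of
dimension $j$, and kills the space defining $q(C_0)$. So
$q(C_\mu)-q(C_0)\ge j$, and minimality gives $i\ge\mu j$. Symmetrically
$j\ge\nu i$. Hence $i=j=0$, which proves the claim.

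Let $f(\mu)=\codim C_\mu+\mu q(C_\mu)$. This function is continuous, piecewise
linear and bounded, and it equals $\mu Q$ for small $\mu$. Outside finitely
many points, $\codim C_\mu=f-\mu f'=-\mu^2(f/\mu)'$. The same holds for
$D_\nu$. Therefore
\[
\int_0^\infty\codim C_\mu\,\frac{d\mu}{\mu^2}=Q,\qquad
\int_0^\infty\codim D_{1/\mu}\,d\mu=R .
\]
Put $c=c(G(\Phi))$. Letting $\nu$ decrease to $1/\mu$ in the claim gives
$\codim C_\mu+\codim D_{1/\mu}\ge c$ for all but finitely many $\mu$. For
every $\theta>0$ it follows that
\[
\theta^2Q+R\ \ge\ c\int_0^\infty\min\{\theta^2/\mu^2,1\}\,d\mu=2c\,\theta ,
\]
and so $c^2\le QR$.
\end{proof}

\begin{lemma}\label{lem:Phi}
Let $(V,W,H)$ be a saturated trio of defect $\gamma$, and let $x\in V$ be
non-zero. Then
\[
\Phi_x(y,z,\xi,\eta)=\Tr(yz\xi\eta/x)
\]
defines a concise form on $V/Kx\times V/Kx\times W\times H$, with
$Q,R\le v-1+\gamma$. The space $G_x=G(\Phi_x)$ is contained in $L/V$.
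\end{lemma}

\begin{proof}
The expression vanishes if $y=x$ or $z=x$, and $\Phi_x(y,z)$ is the class of
$yz/x$ in $L/V$. If this class is zero for all $z$, then $y/x$ stabilises $V$,
so $y/x\in K$ because $p$ is prime. Finally, the pairing $\Tr(\alpha\beta/x)$
on $VW\times VH$ has $xW$ in its left kernel. Its rank is thus at most
$\dim VW-w\le v-1+\gamma$, and this bounds both $Q$ and $R$.
\end{proof}

\section{Pairs of subspaces lying on a curve}\label{sec:curves}

Let $X$ be a smooth projective irreducible curve and $V$ a non-zero
finite-dimensional space of functions on $X$. Let $D_V$ be the least divisor
with $V\subset\LL(D_V)$, and put $\deg V=\deg D_V$. We regard $V$ as a linear
system without base points, so $\deg V\ge v-1$. We call $V$ \emph{birational}
if the ratios of its elements generate the function field.

We first need a version for two spaces of the theorem of Couvreur and Z\'emor.
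The proof is Castelnuovo's classical argument by hyperplane sections, see
\cite{Ha}.

\begin{lemma}\label{lem:degree}
Let $V,W\subset k(X)$ be subspaces whose ratios together generate $k(X)$, with
$\dim VW\le v+w-1+\gamma$ and $v,w\ge\gamma+2$. If $\gamma\ge1$, suppose also
that $\max\{v,w\}\ge\gamma+3$. Then $V$ and $W$ are birational, $D_V$ and
$D_W$ are non-special, $X$ has genus $g\le\gamma$, and
\[
\deg V\le v-1+\gamma,\qquad\deg W\le w-1+\gamma .
\]
\end{lemma}

\begin{proof}
Scale so that $1\in V\cap W$, and put $W_0=W\cap k(V)$. If $W_0\ne W$, apply
Lemma~\ref{lem:hopf} to $V\times W_0\to k(V)$ and to
$V\times W/W_0\to k(X)/k(V)$. This gives $\dim VW\ge w+2v-2$, contrary to
$v\ge\gamma+2$. So $V$ is birational, and similarly $W$.

Let $x$ be the generic element of $W$, defined over a purely transcendental
extension $k'$ of $k$, and let $\Delta$ be its divisor of zeros in the linear
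system. The pairs (point of $X$, member of $W$ vanishing there) form a vector
bundle over $X$. Hence $\Delta$ is a single place, whose residue field $M$ has
degree $\deg W$ over $k'$. Since $W$ is birational, its general member has
simple zeros, so $M/k'$ is separable. Moreover all but finitely many pairs of
distinct points of $X$ impose two conditions on $W$, and over these pairs the
members of $W$ vanishing at both points again form a vector bundle. The Galois
group is therefore doubly transitive on the geometric points of $\Delta$, and
$M/k'$ has no intermediate field.

Let $\bar V,\bar W$ be the $k'$-spans of the images of $V,W$ in $M$. We have
$\dim\bar W=w-1$. As $xV$ maps to zero, $\dim\bar V\bar W\le w-1+\gamma$. By
Theorem~\ref{thm:CD}, either $\deg W\le w-1+\gamma$ or
$\dim\bar V\le\gamma+1$. In the second case
$\dim\LL(D_V-\Delta)\ge v-\gamma-1\ge1$. We have shown that
\begin{equation}\label{eq:alt}
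\deg W\le w-1+\gamma\qquad\text{or}\qquad\deg V-\deg W\ge v-\gamma-2 ,
\end{equation}
and the same holds with $V$ and $W$ exchanged.

If $v=w=2$, both degrees equal $1$ by birationality. Otherwise, name the
spaces so that $\deg W\ge\deg V$, with $v\ge w$ in case of equality. The
second alternative of \eqref{eq:alt} is then impossible, so
$\deg W\le w-1+\gamma$. The exchanged statement gives either
$\deg V\le v-1+\gamma$, or
\[
\deg V\le\deg W-w+\gamma+2\le2\gamma+1\le v-1+\gamma .
\]
In all cases $\deg V\le2v-3$ and $\deg W\le2w-3$. By Clifford's theorem both
divisors are non-special, and $v\le\deg V+1-g$ gives $g\le\gamma$.
\end{proof}

We return to subspaces $V,W$ of $L$, of dimension at least $2$. In the rest of
this section the base field $K_0$ may be either $F$ or $K$, and a subscript
$k$ denotes extension of scalars. Let
\[
Z(V,W)\subset\PP(V_k^*)\times\PP(W_k^*)
\]
be the closed set of pairs of linear forms $(\sigma,\tau)$ such that
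$\sigma\otimes\tau$ factors through $(VW)_k$. A subset of $Z(V,W)$ is
\emph{spanning} if its two projections span $V_k^*$ and $W_k^*$. The $p$
embeddings of $L$ in $k$ give a spanning set $\Gamma$ of $p$ points, which is
a single Galois orbit.

\begin{definition}
The pair $(V,W)$ is \emph{geometric} if $Z(V,W)$ contains a spanning
irreducible curve. A trio is geometric if its three pairs are.
\end{definition}

Equivalently, $V_k$ and $W_k$ embed linearly in the function field of a curve
in such a way that all linear relations between products are preserved. The
property passes to subspaces of dimension at least $2$.

Let $X$ be a smooth, projective, geometrically irreducible curve over $K_0$,
with a place $\pp$ of residue field $L$ and reduction map $\pi$. A \emph{lift}
of $V$ is a space $\wt V$ of functions regular at $\pp$ which $\pi$ maps
bijectively onto $V$. If $\pi$ is injective on $\wt V\wt W$, then $(V,W)$ is
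geometric. The converse holds in the range that concerns us.

\begin{lemma}\label{lem:model}
Let $(V,W)$ be geometric, with $\dim VW\le v+w-1+\gamma$ and
$v\ge w\ge\gamma+2$. If $\gamma\ge1$, suppose also that $v\ge2\gamma+4$. Then
there exist $(X,\pp)$ over $K_0$ and birational lifts $\wt V,\wt W$ such that
$\pi$ is injective on $\wt V\wt W$.
\end{lemma}

\begin{proof}
Let $Y\subset Z(V,W)$ be a spanning irreducible curve, and let
$q\mapsto(\sigma_q,\tau_q)$ be its normalisation $X\to Y$. The spaces
$V_k,W_k$ become linear systems on $X$ to which Lemma~\ref{lem:degree}
applies. By Lemma~\ref{lem:hopf}, applied in $k(X)$,
\begin{equation}\label{eq:codim}
\codim_{(VW)_k}V'W_k\le\codim_{V_k}V'+\gamma\qquad(0\ne V'\subset V_k),
\end{equation}
and symmetrically for $W$. We claim that no spanning set
$\Lambda\subset Z(V,W)$ has either of these properties:
\begin{enumerate}
\item[(a)] every point of $\Lambda$ is of the form $(\sigma,\tau_q)$ with
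$\sigma\ne\sigma_q$;
\item[(b)] no point of $\Lambda$ is of the form $(\sigma,\tau_q)$.
\end{enumerate}

In case (a), take $\gamma+1$ points of $\Lambda$ with independent second
coordinates, and let $W'\ne0$ be the common kernel of these. The $2\gamma+2$
forms $\sigma\otimes\tau_q$, $\sigma_q\otimes\tau_q$ are independent and
vanish on $V_kW'$. This contradicts \eqref{eq:codim}.

In case (b), take $j\le\gamma+1$ points of $\Lambda$ with independent first
coordinates whose common kernel $V_0$ has no base point on $X$, with $j$ as
large as possible. Then $V_0W_k$ has codimension at least $j$ in $(VW)_k$, and
$\deg V_0=\deg V\ge v-1$. In particular $\dim V_0\ge2$. If $j=\gamma+1$,
Lemma~\ref{lem:degree} applies to $(V_0,W_k)$ and gives $\deg V_0\le v-2$. So
$j\le\gamma$, and $\dim V_0\ge\gamma+2$. By maximality, for each
$(\sigma,\tau)\in\Lambda$ with $\sigma|_{V_0}\ne0$ there is a point $q$ such
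that $\sigma$ and $\sigma_q$ are proportional on $V_0$. Take $\gamma+1$ points
of $\Lambda$ with independent restrictions $\sigma|_{V_0}$, and let
$V_1\ne0$ be the common kernel of these restrictions. As $\tau\ne\tau_q$, the
$2\gamma+2$ forms $\sigma\otimes\tau$, $\sigma_q\otimes\tau_q$ are independent
on $V_0W_k$, and they vanish on $V_1W_k$. So $V_1W_k$ has codimension at least
$j+2\gamma+2$, while $V_1$ has codimension $j+\gamma+1$. This again
contradicts \eqref{eq:codim}, and the claim is proved.

A second spanning irreducible curve would satisfy (a) or (b) after removal of
finitely many points. So $Y$ is unique, and hence $Y$ and $X$ are defined over
the perfect field $K_0$. If the orbit $\Gamma$ were not contained in $Y$, it
would satisfy (a) or (b). So $\Gamma\subset Y$.

If the points of $\Gamma$ had several preimages in $X$, a non-zero member of
$V_k$ vanishing at $v-1$ of these points would have at least $2v-2>\deg V$
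zeros. The preimage of $\Gamma$ is therefore a place $\pp$ with residue field
$L$. Fix a non-zero $f_0\in V$. For $f\in V$, the function
$q\mapsto\sigma_q(f)/\sigma_q(f_0)$ reduces to $f/f_0$ at $\pp$. Multiplying
by a function which reduces to $f_0$, we obtain $\wt V$, and in the same way
$\wt W$. Since $Y\subset Z(V,W)$ we have $\dim\wt V\wt W\le\dim VW$, so the
surjection $\pi:\wt V\wt W\to VW$ is bijective.
\end{proof}

\section{Undoing a transform}\label{sec:undo}

We now show how to lift the third member of a trio once two members are
lifted. The next lemma says in effect that linear forms vanishing on a product
are supported on a small divisor, a theme also found in \cite{TW}.

\begin{lemma}\label{lem:third}
Let $(V,W,H)$ be a trio, and let $\wt V,\wt W$ be lifts to a curve $(X,\pp)$
of genus $g$ over $K$. Write $\deg\wt V=v-1+\alpha$ and $\deg\wt W=w-1+\beta$.
Suppose that $D_{\wt W}$ is non-special of degree less than $p$, and that
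\[
v>\beta,\qquad w>g+\alpha,\qquad v+w>2(\alpha+\beta).
\]
Then $H$ has a lift $\wt H$ such that $\pi$ is injective on $\wt V\wt H$.
\end{lemma}

\begin{proof}
Put $D=D_{\wt V}$ and $E=D_{\wt W}$; both are prime to $\pp$. Let
$\Omega(\Delta)$ be the space of differentials with divisor at least $\Delta$.
It is zero when $\deg\Delta>2g-2$. The residue at $\pp$ maps $\Omega(E-\pp)$
injectively onto a subspace $\Omega_0$ of $L$ of dimension $p+g-1-\deg E$. By
the residue theorem $\Omega_0\subset W^\perp$, and the codimension is
$\beta-g$.

Let $\eta\in H$. Since $\eta V\subset W^\perp$, the space
$V_\eta=\{f\in V:f\eta\in\Omega_0\}$ has dimension $m\ge v-\beta+g\ge1$. For
$f\in V_\eta$, let $\omega_f\in\Omega(E-\pp)$ have residue $f\eta$. The
alternating expression $\wt{f'}\omega_f-\wt f\omega_{f'}$ has residue zero at
$\pp$, so it lies in $\Omega(E-D)$. We show that it vanishes. Over $k$, take
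$m$ general points of $X$ and the basis of $V_\eta$ dual to them. Two basis
elements have $m-2$ of these points as common zeros, and
\[
\deg(E-D)+m-2\ge w-\alpha+g-2>2g-2 .
\]
So the expression vanishes on pairs of basis elements, and hence identically.

Thus $\theta_\eta=\omega_f/\wt f$ does not depend on the non-zero
$f\in V_\eta$. It has residue $\eta$ at $\pp$ and lies in
$\Omega(E+D-N_\eta-\pp)$, where $N_\eta=D-D_{\wt V_\eta}\ge0$ satisfies
\[
\deg N_\eta\le\deg D-(m-1)\le\alpha+\beta-g .
\]
The differential $\theta_{\eta+\eta'}-\theta_\eta-\theta_{\eta'}$ has residue
zero at $\pp$. Its divisor is therefore at least
$E+D-N_{\eta+\eta'}-N_\eta-N_{\eta'}$, which has degree at least
$v+w-2(\alpha+\beta)+3g-2>2g-2$. Hence it is zero, and
$\eta\mapsto\theta_\eta$ is linear.

Consequently there are only finitely many places at which some $\theta_\eta$
has order below the coefficient of $E+D-\pp$. As $K$ is infinite, a single
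$\eta_0$ attains the least order at all of them. Then
$\wt V\theta_H\subset\Omega(E-N_{\eta_0}-\pp)$. The residue at $\pp$ is
injective on this space, because
$\deg(E-N_{\eta_0})\ge w-1-\alpha+g>2g-2$. We obtain $\wt H$ by dividing
$\theta_H$ by a differential having a simple pole of residue $1$ at $\pp$.
\end{proof}

Let $n_1\le n_2\le n_3$ be the dimensions of a trio of defect $\gamma$. We
call the trio \emph{admissible} if it belongs to one of the following classes:
\begin{align*}
&\text{I:}&&n_1\ge3\gamma+2,\quad n_2\ge4\gamma+2,\quad p\ge13\gamma+5;\\
&\text{II:}&&n_1\ge\gamma+2,\quad n_1+n_2\ge10\gamma+4;\\
&\text{III:}&&n_1\ge\tfrac52\gamma+3,\quad p\ge33\gamma .
\end{align*}
Since $p=n_1+n_2+n_3+\gamma-1$, class I contains all trios with
$n_1\ge4\gamma+2$. Every admissible trio has $n_1\ge\gamma+2$ and
$n_1+n_2>4\gamma$, and also $n_2\ge2\gamma+4$ if $\gamma\ge1$. So each of its
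pairs meets the numerical hypotheses of Lemmas~\ref{lem:degree}
and~\ref{lem:model}.

\begin{lemma}\label{lem:onepair}
An admissible trio with one geometric pair is geometric.
\end{lemma}

\begin{proof}
Let the trio be $(V,W,H)$, with $(V,W)$ geometric and $v\le w$. Take the lifts
of Lemma~\ref{lem:model}. Lemma~\ref{lem:degree} gives
$g,\alpha,\beta\le\gamma$, so Lemma~\ref{lem:third} applies and $(V,H)$ is
geometric. Lemma~\ref{lem:degree} for $(\wt V,\wt H)$ now gives
$\deg\wt H\le h-1+\gamma$. Hence $\deg\wt W+\deg\wt H\le p-1-v+\gamma<p$, and
$\pi$ is injective on $\wt W\wt H$.
\end{proof}

\begin{proposition}\label{prop:undo}
Let $(V,W,H)$ be admissible of defect $\gamma$. Let $(V',W',H')$ be a
transform enlarging $V$, of cost $c$ and defect $\gamma'\le\gamma$, which is
admissible and geometric. Put $e=\dim W/W'$. Then $(V,W,H)$ is geometric
provided that
\begin{equation}\label{eq:a}
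w\ge\gamma+\gamma'+2e+2\quad\text{and}\quad v\ge\gamma+\gamma'+e+3,
\end{equation}
or that
\begin{equation}\label{eq:b}
w-e>\gamma+\gamma'+c\quad\text{and}\quad v+w-e>2(\gamma+\gamma'+c).
\end{equation}
\end{proposition}

\begin{proof}
Lift $(V',W')$ by Lemma~\ref{lem:model}. This also lifts $V\subset V'$. We
apply Lemma~\ref{lem:third} to the trio $(V,W',H)$. By
Lemma~\ref{lem:degree}, the divisor of $\wt{W'}$ is non-special of degree less
than $p$, we have $g,\beta\le\gamma'<v$, and
\[
\deg\wt V\le\dim V'-1+\gamma'=v-1+\gamma+c .
\]
So $\alpha\le\gamma+c$, and \eqref{eq:b} gives the remaining hypotheses. Under
\eqref{eq:a}, Lemma~\ref{lem:degree} applies to $(\wt V,\wt{W'})$ with
$\gamma+e$ in place of $\gamma$. It gives $\alpha\le\gamma+e$, and the
hypotheses hold again, since both $v$ and $w-e$ exceed $\gamma+\gamma'+e$. In
both cases $(V,H)$ is geometric, and Lemma~\ref{lem:onepair} concludes.
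\end{proof}

Either of the two shrinking spaces may play the role of $W$. Unless we say
otherwise we take the one which loses less, so that $e\le c/2$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The curve is produced by the following lemma. Let $(U,S,T)$ be a saturated
trio of defect $\gamma$. Put $r=u-1$ and $d=r+\gamma$. For non-zero $x\in U$,
let $G_x\subset L/U$ be as in Lemma~\ref{lem:Phi}, and set
\[
P_x=\dim G_x,\qquad S_x=\{\xi\in S:\ U\xi\subset xS\},\qquad
b_x=\dim S/S_x .
\]
The space $G_x$ vanishes on $S_x\times T$, so $1\le c(G_x)\le b_x$.

\begin{lemma}\label{lem:points}
Suppose that $\gamma+2\le u\le t$ and $\frac32\le\kappa<2$, and that
\begin{equation}\label{eq:kappa}
(r+b_x)^2>\kappa^2P_x\,d
\end{equation}
for every non-zero $x\in U$. Then either $(U,T)$ is geometric, or there is a
transform enlarging $S$ with $\delta\ge1$ and $(\kappa-1)c<\delta+1$.
\end{lemma}

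\begin{proof}
Fix $x$, and read $\Tr(yz\xi\eta/x)$ as a form in $(y,\xi,z,\eta)$ on
\[
U/Kx\times S/S_x\times U\times T .
\]
Its value at $(y,\xi)$ is the class of $y\xi/x$ in $L/S$, a form on
$U\times T$ which vanishes on $Kx\times T$. As in Lemma~\ref{lem:Phi}, the
form is concise and $R\le d$. The other rank is $Q=P_x$. Split the form by
Lemma~\ref{lem:split}. Since $\sum\sqrt{Q_iR_i}\le\sqrt{QR}$, some piece has
$a_i+b_i>\kappa\sqrt{Q_iR_i}$. By Lemmas~\ref{lem:hopf} and~\ref{lem:cost},
the space $G=G(\Phi_i)$ satisfies $\dim G+1>\kappa\,c(G)$. Also
$1\le c(G)\le u-1$. If $c(G)\ge2$, then $G$ yields the required transform. If
$c(G)=1$, we obtain a $K$-point $(\sigma,\tau)$ of $Z(U,T)$ with
$\sigma(x)=0$.

We may thus assume that there is such a point for every $x$. As $K$ is
infinite, infinitely many $\sigma$ occur. The closure of the set of these
points then has an irreducible component $Y$ on which $\sigma$ is not
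constant, and in which $K$-points are dense. Let the projections of $Y$ span
spaces of dimensions $\ell_1\ge2$ and $\ell_2$, and let $G\subset L/S$ be the
span of its $K$-points. The dual of $G_k$ is the product of two linear systems
on $Y$, so $\dim G\ge\ell_1+\ell_2-1$ by Lemma~\ref{lem:hopf}.

If $\ell_1<u$, then $c(G)\le\min\{\ell_1,\ell_2\}<u$, and $G$ yields a
transform with $\delta\ge\max\{\ell_1,\ell_2\}-1$. This is of the required
kind. If $\ell_1=u$ and $\ell_2<t$, we get a transform of cost $\ell_2$ and
gain at least $u-1>\gamma$, contrary to \eqref{eq:gain}. In the remaining case
$Y$ is spanning. Finitely many points of an irreducible projective variety of
positive dimension lie on an irreducible curve in it, so $Y$ contains a
spanning irreducible curve.
\end{proof}

We now prove that admissible trios are geometric, one class at a time. Each
proof is by induction on $\gamma$ first. We may always assume the trio
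saturated: enlarging a member lowers the defect and preserves the class, and
being geometric passes to subspaces. We name the members so that
$u\le t\le s$.

\begin{proposition}\label{prop:I}
Every trio of class {\rm I} is geometric.
\end{proposition}

\begin{proof}
For fixed $\gamma$ we use induction on $u$.

\smallskip\noindent\emph{Case 1: $t\ge u+\gamma$.}
For non-zero $x\in U$, Lemmas~\ref{lem:cost} and~\ref{lem:Phi} give
$c(G_x)\le d<t$. Suppose that $3P_x\ge4c(G_x)$ for some $x$. Then $G_x$ yields
a transform enlarging $U$ with $1\le c\le3\delta$. It is of class I, hence
geometric. Condition \eqref{eq:a} holds, since
\[
\gamma+\gamma'+2e+2\le2\gamma+2\delta+2\le t,\qquad
\gamma+\gamma'+e+3\le2\gamma+\lfloor\delta/2\rfloor+3\le3\gamma+2\le u ,
\]
and we are done by Proposition~\ref{prop:undo}.

Otherwise $3P_x<4b_x$ for all $x$. Since $3d<4r$, we get
$(r+b_x)^2\ge4rb_x>\frac94P_xd$. Apply Lemma~\ref{lem:points} with
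$\kappa=3/2$. If $(U,T)$ is geometric, Lemma~\ref{lem:onepair} concludes. If
not, there is a transform enlarging $S$ with $\delta\ge1$ and
$c\le2\delta+1\le3\delta$. It is of class I. As $e\le\delta$, the right-hand
sides in \eqref{eq:a} are at most $3\gamma+2\le u$ and $2\gamma+3\le s$, so
Proposition~\ref{prop:undo} applies.

\smallskip\noindent\emph{Case 2: $t\le u+\gamma-1$.}
Here $\gamma\ge1$ and $u\ge3\gamma+3$. We shall enlarge $T$. Put
$r_0=t-1>4\gamma$. Take a non-zero $x\in T$ and split the form $\Phi_x$ on
$T/Kx\times T/Kx\times U\times S$. By averaging, some non-singular piece
$\Phi$, on $A\times B\times U\times S$, satisfies
\begin{equation}\label{eq:piece}
Q+R-n\le\frac{n\gamma}{r_0}\le2\gamma,\qquad\text{where } n=a+b .
\end{equation}
Exchanging $A$ and $B$ if needed, assume $a\le b\le r_0$.

We claim that $Q\le a+u-2$. If not, \eqref{eq:piece} gives
$R\le2\gamma+b-u+1\le3\gamma-1<s$. For non-zero $y\in A$, the space
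$\Phi(y,B)$ has dimension $b$ and vanishes on $U\times S'$ for some $S'$ of
codimension at most $R$. This gives a transform of gain at least
$b-R\ge u-2\gamma-1>\gamma$, contrary to \eqref{eq:gain}.

By the claim and Lemma~\ref{lem:hopf}, $\Phi(y,\cdot,\xi,\cdot)=0$ for some
non-zero $y\in A$ and $\xi\in U$. Let the kernels in $A$ and in $B$ of the
trilinear form $\Phi(\cdot,\cdot,\xi,\cdot)$ have codimensions $\rho_A$ and
$\rho_B$. Put $\rho=\min\{\rho_A,\rho_B\}\le a-1$. If $\rho=\rho_A$, replace
$A$ by its kernel. This kills the $\rho_B$-dimensional space of forms
$\Phi(\cdot,z,\xi,\cdot)$, so it lowers $R$ by at least $\rho$. Otherwise
replace $B$ by its kernel, which lowers $Q$ by at least $\rho$.

Let $Q',R'$ be the new ranks and $G\subset L/T$ the new span of values, of
dimension $P$ and cost $c$. It vanishes on $K\xi\times S$, so $c\le u-1$.
Lemmas~\ref{lem:hopf} and~\ref{lem:cost} give
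\[
P\ge n-\rho-1\ge n/2,\qquad 2c\le2\sqrt{Q'R'}\le Q+R-\rho .
\]
Therefore $m=2c-P$ satisfies
\begin{equation}\label{eq:m}
m\le\frac{n\gamma}{r_0}+1\le\frac{2P\gamma}{r_0}+1 .
\end{equation}
Moreover $m\le2\gamma$. Indeed, $m=2\gamma+1$ would force $n=2r_0$ and
$Q=R=r_0+\gamma$, then $Q'=R'$ and $\rho=0$, and finally $c=r_0+\gamma\ge u$.

If $c=1$, a single form of rank one gives a transform which replaces $U$ by a
hyperplane, enlarges $T$ by one dimension and keeps $S$. It is of class I,
with the same defect and a smaller $u$, so it is geometric. Condition
\eqref{eq:a} holds with $W=S$ and $e=0$.

Let $c\ge2$. Since $r_0>4\gamma$, \eqref{eq:m} gives $4c\le3P+1$, that is,
$c\le3\delta+1$. So $\delta\ge1$. The transform given by $G$ is of class I,
because $u-c\ge3\gamma'+2$ and $s-c\ge4\gamma'+2$, and hence it is geometric.
To undo it we show that
\begin{equation}\label{eq:sum}
u+s\ge4\gamma+2m+3 .
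\end{equation}
Write $t=4\gamma+2+j$. If $2j\ge\gamma$, then
$u+s\ge2t-\gamma+1\ge8\gamma+5$, which suffices. If $2j<\gamma$, we use
$u+s=p+1-\gamma-t\ge8\gamma+4-j$. This suffices for $j=0$. For $j\ge1$,
substitute $P=m+2\delta\le m+2\gamma$ in \eqref{eq:m} to obtain
\[
m\le2\gamma+1-\frac{2\gamma j}{2\gamma+1+j}<2\gamma+1-\frac j2 .
\]
So $2m\le4\gamma+1-j$, and \eqref{eq:sum} follows.

Now $c+\gamma'=\gamma+m$, so \eqref{eq:sum} reads
$u+s\ge2(\gamma+\gamma'+c)+3$. Hence one of $U,S$ satisfies the first
inequality of \eqref{eq:a}. A space which loses nothing always satisfies it,
so we can choose $W$ with $e\le c-1$. Then
$\gamma+\gamma'+e+3\le2\gamma+m+2\le t$, which is the second inequality.
Proposition~\ref{prop:undo} concludes.
\end{proof}

\begin{proposition}\label{prop:II}
Every trio of class {\rm II} is geometric.
\end{proposition}

\begin{proof}
For fixed $\gamma$ we use descending induction on $u$. We have
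$t\ge5\gamma+2$ and $p\ge16\gamma+5$, so the trio is of class I if
$u\ge3\gamma+2$. Assume $u\le3\gamma+1$. Then $s,t\ge7\gamma+3$.

Split $\Phi_x$ for a non-zero $x\in U$. Some non-singular piece satisfies
$Q+R-n\le n\gamma/r\le2\gamma$, where $n=a+b$. Let the span of its values have
dimension $P$ and cost $c$. Then $P\ge n-1\ge1$ and $2c\le Q+R$. Since
$r>\gamma$ we have $c<n$, so $P\ge c$. Since $c\le d\le4\gamma<t$, we obtain a
transform enlarging $U$, with $\gamma'\le\gamma$ and
\[
c+\gamma'=\gamma+2c-P\le3\gamma+1 .
\]

The new dimensions satisfy $u'>u$ and $s',t'\ge4\gamma+2>u$. As $P\ge c$, both
$u'+s'$ and $u'+t'$ are at least $10\gamma+4$, and
$s'+t'\ge14\gamma+6-c\ge10\gamma+4$. So the transform is of class II, and it
is geometric by induction. Finally $\gamma+\gamma'+c\le4\gamma+1$ and
$e\le(3\gamma+1)/2$. Hence $t-e>4\gamma+1$ and $u+t-e>8\gamma+2$, which gives
\eqref{eq:b}.
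\end{proof}

\begin{proposition}\label{prop:III}
Every trio of class {\rm III} is geometric.
\end{proposition}

\begin{proof}
We may assume that the trio is in neither class I nor class II. Then
$u\le4\gamma+1$ and $u+t\le10\gamma+3$. It follows that
\[
\gamma\ge2,\qquad s\ge22\gamma-2\ge21\gamma,\qquad d\le5\gamma,\qquad
5d<7r,\qquad p-u\le s+9\gamma .
\]

Suppose that $P_x>b_x$ and $\dim S_x\ge u$ for some non-zero $x\in U$. Use
$G_x$ to enlarge $U$, replacing $S$ by $S_x$ and keeping $T$. This transform
is of class III and has smaller defect. Condition \eqref{eq:a} holds with
$W=T$ and $e=0$, so we are done.

Otherwise we check \eqref{eq:kappa} with $\kappa=5/3$ for every $x$. If
$P_x\le b_x$, then $(r+b_x)^2\ge4rb_x>\frac{20}7P_xd>\frac{25}9P_xd$. If
$\dim S_x<u$, then $r+b_x\ge s$. As $P_x\le p-u$ and $s\ge21\gamma$,
\[
25P_xd\le125\gamma(s+9\gamma)<9s^2 .
\]
By Lemmas~\ref{lem:points} and~\ref{lem:onepair}, we may therefore assume that
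there is a transform enlarging $S$ with $\delta\ge1$ and
$c\le\frac32\delta+1\le\frac52\delta$. It is of class III, hence geometric. We
have $\gamma+\gamma'+2e+2\le2\gamma+\frac12\delta+3\le u$, and the second
inequality of \eqref{eq:a} holds because $s\ge21\gamma$.
Proposition~\ref{prop:undo} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After extension of scalars to $K$, the trio $((ST)^\perp,S,T)$ has defect
$\gamma$ and is admissible. By Propositions~\ref{prop:I}, \ref{prop:II}
and~\ref{prop:III}, the pair $(S,T)$ is geometric. The set $Z(S,T)$ is the
same whether we start from $F$ or from $K$. So Lemma~\ref{lem:model}, with
$K_0=F$, gives a curve, a place and lifts $\wt S,\wt T$ over $F$. Put
$D=D_{\wt S}$ and $E=D_{\wt T}$. Lemma~\ref{lem:degree} bounds the genus and
the degrees, and gives
\[
\dim\LL(D)=\deg D+1-g\le\dim S+\gamma-g ,
\]
and likewise for $E$. Lastly $\deg(D+E)\le\dim ST+\gamma-1<p$, so $\pi$ is
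injective on $\LL(D+E)$.
\end{proof}

\section{Concluding Comments}\label{sec:comments}

\begin{itemize}
\item For $\gamma\ge1$, the bound $n_1\ge\gamma+2$ in (ii) cannot be lowered,
whether $n_1$ is a dimension or the codimension. Fix a finite field $F$ and
$m=5\gamma+2$, and let $L=F(a)$ with $p$ large. Choose $b\in L$ such that
$(a,b)$ is a zero of no non-zero polynomial over $F$ of bidegree at most
$(2m+\gamma,2)$. The number of elements excluded is bounded independently of
$p$. Let $\Pi_j$ be the span of $1,a,\dots,a^{j-1}$, and put
\[
V=\Pi_{\gamma+1},\qquad T=\Pi_m+b\,\Pi_m .
\]
Then $\dim VT=2m+2\gamma$, so the trio $(V,T,(VT)^\perp)$ has defect $\gamma$.

Let $S$ be $V$ or $(VT)^\perp$, and suppose that the conclusion of
Theorem~\ref{thm:main} holds for $(S,T)$. There is a non-zero $\xi$ with
$\xi,a\xi\in S$; put $f=\wt{a\xi}/\wt\xi$. As $\pi$ is injective on
$\wt S\wt T$, we have $\wt{a\eta}=f\wt\eta$ whenever $\eta,a\eta\in T$. Hence
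$(m-1)\deg f\le2m-1+\gamma$, and $\deg f\le2$. The function $\wt b/\wt1$ has
degree at most $2m-1+\gamma$. Reducing the algebraic relation between these
two functions modulo $\pp$ contradicts the choice of $b$. For $S=(VT)^\perp$
the codimension of $ST$ is exactly $\gamma+1$, since otherwise case (ii) of
the theorem would apply with a smaller defect.

\item The main question left open is whether $n_1\ge\gamma+4$ always implies
the conclusion of Theorem~\ref{thm:main}. A counterexample would have
$n_1\le4\gamma+1$ and $n_1+n_2\le10\gamma+3$. The question is the counterpart,
for extensions of prime degree, of the $3k-4$ conjecture modulo a prime
\cite{Gr} and of the conjecture of Eisenbud and Harris on points imposing few
conditions on quadrics \cite{Ha}. Our method stops short of it because a
single transform may cost a number of dimensions proportional to $\gamma$.
\end{itemize}

\end{document}
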